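\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{^{\top}}

\begin{document}

\title{Exactly solvable first-passage problems are dense among time-dependent diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the It\^o equation $dX_t=\mu(X_t,t)dt+\sigma(X_t,t)dW_t$ between two moving boundaries. A space-time transformation onto the Wiener process gives explicit first-passage statistics only if the coefficients obey Cherkasov's condition and the boundaries have a special shape. We show that both restrictions disappear if the drift may be changed by an arbitrarily small amount. We construct time-dependent drifts whose absorbing propagator and first-passage time densities are, for every starting point, single series of elementary terms, as for the Wiener process in an interval. We then prove that, on a finite time horizon, every continuous drift is a uniform limit of these drifts, for any $C^1$ volatility $\sigma>0$ and any two $C^1$ boundaries. The Cherkasov and Bluman classes, in contrast, are nowhere dense. The result extends to reflecting boundaries and to problems with one boundary or none.
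\end{abstract}

\section{Introduction}

Many events in nature are triggered when a fluctuating quantity first reaches a threshold: a reaction takes place, a neuron fires, or a feedback controller switches an optical trap. The statistics of this first-passage time (FPT) are therefore a central topic in the theory of diffusion \cite{redner}. In driven systems the forces and the thresholds depend on time, and explicit first-passage time densities (FPTDs) are then rare.

The oldest route to explicit results is a change of space and time variables. Cherkasov \cite{cherkasov} and Ricciardi \cite{ricciardi} determined the diffusions that can be mapped in this way onto the Wiener process. Bluman \cite{bluman} enlarged the class by also allowing a multiplicative factor, and Bluman and Shtelen \cite{bs} enlarged it again with nonlocal transformations. These works address the differential equation, and boundaries are a further obstacle. Di Bello, Rold\'an and Metzler \cite{dbrm} recently gave a short derivation of Cherkasov's condition. They obtained the FPTD and the absorbing and reflecting propagators when, in addition, the transformed boundary is a straight line. Special curved boundaries can be treated with images and symmetries \cite{lerche,alili}, and further solvable models come from conditioning \cite{mazzolo} or from Darboux transformations of time-homogeneous diffusions \cite{ky}. For general data, current methods rely on integral equations \cite{detemple}, multiple Gaussian integrals \cite{wang} or Taylor expansions in the boundary \cite{liang}.

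This record suggests that solvable FPT problems are isolated exceptions. Our aim is to show that they are dense: every one-dimensional problem on a finite horizon lies arbitrarily close to a solvable one with the same volatility and the same boundaries. Section \ref{sec:main} states the results and section \ref{sec:interp} explains the mechanism. Section \ref{sec:which} compares our class with those of Cherkasov and Bluman, and section \ref{sec:ex} gives examples. Related work is discussed in section \ref{sec:conn}, and section \ref{sec:concl} concludes. The proofs are in the appendices.

\section{Summary of the main results}\label{sec:main}

\subsection{Normal form of the problem}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\mu(X_t,t)dt+\sigma(X_t,t)dW_t
\end{equation}
in the strip $\Sigma=\{a(t)\le x\le b(t),\ 0\le t\le t_f\}$. The boundaries $a<b$ are $C^1$. In a neighbourhood of $\Sigma$, the drift $\mu$ is continuous and $\sigma$ is positive and $C^1$. Solutions are understood in law. Put
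\begin{equation}\label{lamperti}
\ell(t)=\int_{a(t)}^{b(t)}\frac{dx}{\sigma(x,t)},\quad
\psi(x,t)=\frac{\pi}{\ell(t)}\int_{a(t)}^x\frac{dx'}{\sigma(x',t)},\quad
\tau(t)=\frac12\int_0^t\frac{\pi^2\,ds}{\ell^2(s)} .
\end{equation}
By It\^o's formula, $Y_{\tau(t)}=\psi(X_t,t)$ obeys
\begin{equation}\label{normal}
dY_\tau=2\beta(Y_\tau,\tau)d\tau+\sqrt2\,dW_\tau,\qquad
2\beta=\frac{\partial_t\psi+\mu\,\partial_x\psi+\frac12\sigma^2\partial_x^2\psi}{\tau'(t)},
\end{equation}
on the fixed rectangle $R=[0,\pi]\times[0,T]$, where $T=\tau(t_f)$. For given $\sigma$, $a$ and $b$, the map $\mu\mapsto\beta$ is a bijection between continuous drifts, and
\begin{equation}\label{bij}
\tilde\beta-\beta=\frac{\ell}{\pi}\,\frac{\tilde\mu-\mu}{\sigma}.
\end{equation}
Propagators of $X$ follow from those of $Y$ on multiplying by $\partial_x\psi$, and FPTDs on multiplying by $\tau'(t)$. When working with $Y$ we write $t$ for $\tau$. Subscripts $y,z,t$ denote derivatives.

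\subsection{Propagator and first-passage time densities}

An \emph{exponential polynomial} is a real function that is a finite sum of terms $c\,y^it^je^{py+qt}$, with complex $c,p,q$. A ratio of two exponential polynomials is called \emph{elementary}. Let $e_k(y)=\sqrt{2/\pi}\sin ky$.

Fix $N\ge0$. Choose any exponential polynomials $\phi_1,\dots,\phi_N$ and $\chi_1,\dots,\chi_N$ that are odd in $y$ and solve
\begin{equation}\label{heat}
\phi_t=\phi_{yy},\qquad \chi_t=-\chi_{yy}.
\end{equation}
For $k>N$ put $\phi_k=e^{-k^2t}e_k$ and $\chi_k=e^{k^2t}e_k$. Form the column vectors
\begin{align*}
f&=(\phi_1,\dots,\phi_N,\ e^{-t}e_1,\dots,e^{-N^2t}e_N)\tr,\\
g&=(\chi_1,\dots,\chi_N,\ -e^{t}e_1,\dots,-e^{N^2t}e_N)\tr,
\end{align*}
and define
\begin{equation}
\Omega(y,t)=I+\int_0^y gf\tr dz,\qquad \Delta=\det\Omega .
\end{equation}
At each time, these data define two Volterra operators,
\begin{equation}\label{AB}
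Au=u-f\tr\Omega^{-1}\!\int_0^y g\,u\,dz,\qquad
Bv=v-\Big(\int_0^y v\,f\tr dz\Big)\Omega^{-1}g .
\end{equation}
Finally, choose an exponential polynomial $w$ with $w_t=-w_{yy}$. Let $\zeta$ be any solution of the compatible equations $\zeta_y=fw$, $\zeta_t=f_yw-fw_y$, and put
\begin{equation}\label{h}
h=w-\zeta\tr\Omega^{-1}g,\qquad \beta=\frac{h_y}{h}.
\end{equation}
If $\Delta\ne0$ and $h>0$ on $R$, we call $\beta$ a \emph{solvable drift of rank $N$}. It is an elementary function.

\medskip\noindent\textbf{Result 1.} \emph{Let $\beta$ be a solvable drift, and put $u_k=A\phi_k$ and $v_k=B\chi_k$. For all $0<y_0<\pi$ and $0\le s<t\le T$, the propagator of \eqref{normal} with absorption at $0$ and $\pi$ is}
\begin{equation}\label{Pa}
P_a(y,t|y_0,s)=\frac{h(y,t)}{h(y_0,s)}\sum_{k\ge1}u_k(y,t)\,v_k(y_0,s).
\end{equation}
\emph{The densities of first passage through the lower and the upper boundary are}
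\begin{align}
\wp_0(t|y_0,s)&=\frac{h(0,t)}{h(y_0,s)}\sum_{k\ge1}\partial_y\phi_k(0,t)\,v_k(y_0,s),\label{fpt0}\\
\wp_\pi(t|y_0,s)&=-\frac{h(\pi,t)}{h(y_0,s)}\sum_{k\ge1}\partial_yu_k(\pi,t)\,v_k(y_0,s).\label{fptpi}
\end{align}
\emph{Every term is elementary, and the $k$th term is $O(ke^{-k^2(t-s)})$.}

\medskip
The proof is in appendix \ref{appA}. For $N=0$ and $w=1$ these are the classical series for the Wiener process in an interval. In general no eigenvalue problem or integral equation remains to be solved.

\subsection{Density of the solvable problems}

The central result is that this family comes arbitrarily close to every diffusion.

\medskip\noindent\textbf{Result 2.} \emph{For any $\mu,\sigma,a,b$ as above and any $\varepsilon>0$, there is a drift $\tilde\mu$ with}
\begin{equation}\label{close}
|\tilde\mu-\mu|\le\varepsilon\sigma\quad\text{on }\Sigma
\end{equation}
\emph{whose normal form $\tilde\beta$ is solvable. The FPT problem for $(\tilde\mu,\sigma,a,b)$ is thus solved exactly by \eqref{Pa}--\eqref{fptpi}.}

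\emph{Moreover, suppose that $\beta$ is a trigonometric polynomial in $t$ with coefficients that are $C^\infty$ in $y$. Then there is a constant $C$ such that, for all large $N$, some solvable drift $\tilde\beta$ of rank $N$ satisfies $\sup_R|\tilde\beta-\beta|\le C/N$.}

\medskip
The proof is in appendix \ref{appB}. By Girsanov's theorem and \eqref{close}, the relative entropy of the two processes, stopped at the boundaries, is at most $\varepsilon^2t_f/2$. Pinsker's inequality then gives
\begin{equation}\label{tv}
\big|\mathrm{Prob}_{\tilde\mu}(E)-\mathrm{Prob}_{\mu}(E)\big|\le\tfrac12\varepsilon\sqrt{t_f}
\end{equation}
for every event $E$ concerning the stopped path and every starting point in $\Sigma$. A single solvable model therefore reproduces all first-passage statistics of the given one to any prescribed accuracy in probability.

\subsection{Reflecting and open boundaries}

The other boundary conditions considered in \cite{dbrm} have the following counterparts, proved in appendix \ref{appC}.

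\medskip\noindent\textbf{Result 3.} \emph{(i) Let $\beta$ be solvable. The process \eqref{normal} with $\beta$ replaced by $-\beta(y,T-t)$, reflected at $0$ and $\pi$, has the propagator}
\begin{equation}\label{Pr}
P_r(y,t|y_0,s)=\partial_y\left[\int_{y_0}^{\pi}P_a(z,T-s|y,T-t)\,dz+\int_{T-t}^{T-s}\wp_\pi(r|y,T-t)\,dr\right].
\end{equation}
\emph{These drifts are dense in the sense of \eqref{close}.}

\emph{(ii) Widen $\Sigma$ slightly at its lower edge, or at both edges. For every $\varepsilon>0$ there is a drift $\tilde\mu$ on the wider strip which satisfies \eqref{close} on $\Sigma$ and for which the displaced edges are never reached. In the normal form of the wider strip it is given by \eqref{h}, with $h$ vanishing exactly on the displaced edges, and \eqref{Pa}--\eqref{fptpi} hold.}

\medskip
With one displaced edge, \eqref{fptpi} is the FPTD to the single moving boundary $b(t)$. With two, \eqref{Pa} is the propagator of a diffusion that is never absorbed. For comparison with an original process on a half-line or on the line, the probability that it leaves $\Sigma$ through an open edge must be added to the bound \eqref{tv}.

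\section{Interpretation of the results: exchanging finitely many modes}\label{sec:interp}

For the Wiener process in an interval, the propagator is built from the modes $e^{-k^2t}e_k$ and their duals. Our construction removes the first $N$ pairs and inserts $N$ arbitrary pairs of odd solutions of \eqref{heat}. The inserted functions are not biorthogonal, and they do not vanish at $y=\pi$. The operators $A$ and $B$ restore biorthogonality. Since the high modes were left alone, this also forces the absorbing condition at $\pi$. The new modes solve heat equations with the potential
\begin{equation}\label{V}
V=2\,\partial_y^2\ln\Delta,
\end{equation}
and the factor $h$ converts this potential into a drift.

An odd solution of the heat equation is determined by its flux at $y=0$, and $A$ and $B$ preserve this flux. The free parameters of the family are thus $2N$ boundary signals.

Density comes from reading the construction backwards. A smooth drift of the kind appearing in the second part of result 2 has Volterra operators of its own, which turn its modes into solutions of \eqref{heat}. After this step the $k$th pair of modes differs from the Wiener pair by only $O(k^{-2})$. Replacing all pairs beyond the $N$th by Wiener pairs therefore costs $O(1/N)$.

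\section{Which FPT problems are close to solvable ones?}\label{sec:which}

In the normal form, the Cherkasov function of \cite{dbrm} equals $-2\beta_y$. Cherkasov's condition therefore reads
\begin{equation}\label{cher}
\beta_{yy}=0 .
\end{equation}
Bluman's condition \cite{bluman} states that the associated potential is quadratic in $y$, that is,
\begin{equation}\label{blum}
\partial_y^2\big(\beta_t+\beta_{yy}+\partial_y\beta^2\big)=0 .
\end{equation}
It contains \eqref{cher}. Read in the sense of distributions, \eqref{blum} survives uniform limits, so it defines a closed set of drifts. This set has no interior. Indeed, if $\beta+\delta y^2$ satisfied \eqref{blum} for all small $\delta$, the coefficient of $\delta^2$ would give $\partial_y^3y^4=0$. Both classes are therefore nowhere dense, even before any condition is placed on the boundaries.

By result 2, the closure of our class is the set of all continuous drifts. It follows that no nontrivial condition that survives uniform limits, as \eqref{cher} and \eqref{blum} do, can be necessary for an FPT problem to have an explicit solution.

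\section{Two examples of application}\label{sec:ex}

\subsection{A non-autonomous drift of rank one}

Take $N=1$, $c>0$ and
\[
\phi_1=e^{-t}e_1+\tfrac{3\pi}{4}c\,e^{-4t}e_2,\qquad \chi_1=e^te_1,\qquad w=1 .
\]
After a constant linear recombination, $f$ and $g$ reduce to the scalars $f=\frac{3\pi}{4}ce^{-4t}e_2$ and $g=e^te_1$. We choose $\zeta=-f_y/4$. With $\alpha=ce^{-3t}$, one finds
\begin{equation}
\Delta=1+\alpha\sin^3y,\qquad h=\frac{H}{\Delta},\qquad H=1+\frac{\alpha}{4}\sin y\,(3-2\sin^2y).
\end{equation}
The force $2\partial_y\ln(H/\Delta)$ is nonlinear and relaxes in time. Its potential \eqref{V} is not quadratic, so \eqref{cher} and \eqref{blum} both fail. Let $\vartheta(y,r)=\frac2\pi\sum_kk\,e^{-k^2r}\sin ky$ be the FPTD of the driftless process through the lower boundary. Then \eqref{fpt0} becomes
\begin{equation}
\wp_0(t|y_0,s)=\frac1H\left[\Delta\,\vartheta(y_0,t-s)+\frac{3\alpha}{2}\sin y_0\int_{y_0}^\pi\vartheta(z,t-s)\sin2z\,dz\right],
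\end{equation}
where $\alpha$, $\Delta$ and $H$ are evaluated at $(y_0,s)$.

As a check, use $\int_0^\infty\vartheta(z,r)dr=1-z/\pi$ and set $y_0=\pi/2$. The total probability of leaving through $0$ is $[(1+\alpha)/2-3\alpha/8]/(1+\alpha/4)=1/2$, as the mirror symmetry of the force requires.

\subsection{Driven harmonic trap}

A colloid with friction $\gamma$, in a trap with time-dependent stiffness and temperature, has $\mu=-\kappa(t)x/\gamma$ and $\sigma=\sigma(t)$. The isoentropic protocol is a special case. In \cite{dbrm} the FPTD is obtained for a threshold at the trap centre and for special moving thresholds tied to the protocol. Result 2 applies to any two $C^1$ thresholds, and result 3(ii) to any single one. An additional force, of magnitude at most $\varepsilon\gamma\sigma(t)$ on $\Sigma$, makes the problem exactly solvable for all initial positions at once.

\section{Connections with existing results}\label{sec:conn}

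The algebra behind result 1 is classical. The operators \eqref{AB} solve a Gelfand--Levitan equation \cite{gl} with a degenerate kernel, and they form a binary Darboux transformation \cite{ms}. For time-independent potentials on an interval, changing finitely many spectral data gives explicit potentials, and these are dense \cite{pt}. That theory is the model for our argument. It rests on self-adjoint spectral theory, which is not available once the drift or the boundaries move. Darboux transformations have also been used to compute propagators of autonomous problems \cite{ky,pupasov} and to solve particular quantum wells with a moving wall \cite{contreras}.

For time-dependent potentials, the transformation operator of appendix \ref{appB} is due to Colton \cite{colton}, and parabolic Floquet theory is developed in \cite{chow}. We derive the parts we need. The closest density theorem that we know is Krichever's \cite{krichever}, which approximates doubly periodic potentials of the heat operator by finite-gap ones. It involves no absorbing boundaries and leads to Riemann theta functions. Formula \eqref{Pr} is an instance of Siegmund duality \cite{siegmund}.

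To our knowledge, the new contributions are the time-dependent mode exchange that preserves two absorbing boundaries, and the proof that the resulting elementary drifts approximate every drift uniformly.

\section{Conclusions}\label{sec:concl}

On a finite time horizon, a one-dimensional diffusion with arbitrary $C^1$ moving boundaries can be made exactly solvable by an arbitrarily small change of its drift. Neither Cherkasov's condition nor linearity of the transformed boundary is needed.

The statement has limits. It is the nearby problem that is solved exactly, while the given one is solved up to the error \eqref{tv}. The rate $1/N$ counts the exchanged modes and does not control the degrees of the polynomials used for them. In result 3(ii) the modified drift becomes strongly repulsive outside the region of interest. Bounds on the full size of the formulae, infinite horizons and higher dimensions are not addressed here.

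\appendix

\section{Derivation of the propagator and the FPTDs}\label{appA}

We write $\langle u,v\rangle=\int_0^\pi uv\,dy$, and $u\otimes v$ for the operator with kernel $u(y)v(z)$. The symbol $\top$ also denotes transposition for this pairing. A kernel is \emph{lower} if it is supported in $z\le y$, and \emph{upper} if it is supported in $z\ge y$. Until the last step we use only that $\Delta\neq0$.

\subsection{The differential equations}

By \eqref{heat} and oddness, $\Omega_y=gf\tr$ and $\Omega_t=gf_y\tr-g_yf\tr$. Put $L=f\tr\Omega^{-1}$, $L_1=f_y\tr\Omega^{-1}$ and $\varrho=Lg=\partial_y\ln\Delta$. Differentiation gives
\begin{align*}
L_y&=L_1-\varrho L, & (L_1)_y&=f_{yy}\tr\Omega^{-1}-(L_1g)L,\\
L_t&=f_{yy}\tr\Omega^{-1}-\varrho L_1+(Lg_y)L, & \varrho_y&=L_1g+Lg_y-\varrho^2 .
\end{align*}
Hence $L_t-L_{yy}=2\varrho_yL=VL$. Suppose that $\phi_t=\phi_{yy}$ and that a vector $J$ satisfies $J_y=g\phi$ and $J_t=g\phi_y-g_y\phi$. Then
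\[
(\partial_t-\partial_y^2)(\phi-LJ)=-VLJ+2(L_yg+Lg_y)\phi=V(\phi-LJ).
\]
For odd $\phi$ we may take $J=\int_0^yg\phi\,dz$. Exchanging $f$ with $g$ and $t$ with $-t$ gives the corresponding backward statement. Thus the $u_k$ solve the first of the equations
\begin{equation}\label{fb}
u_t=u_{yy}+Vu,\qquad v_t+v_{yy}+Vv=0,
\end{equation}
while the $v_k$ and $h$ solve the second. Also $u_k=v_k=0$ and $\partial_yu_k=\partial_y\phi_k$ at $y=0$.

\subsection{Completeness and biorthogonality}

Fix $t$ and let
\begin{equation}\label{Phi}
\Phi(y,z)=f(y)\tr g(z)=\sum_{k\le N}\big[\phi_k(y)\chi_k(z)-e_k(y)e_k(z)\big].
\end{equation}
Then $I+\Phi=\sum_{k\ge1}\phi_k\otimes\chi_k$ on $L^2(0,\pi)$. The operator $A-I$ has the lower kernel $K(y,z)=-f(y)\tr\Omega(y)^{-1}g(z)$. Substitution shows that
\begin{equation}\label{GL}
K(y,z)+\Phi(y,z)+\int_0^yK(y,x)\Phi(x,z)\,dx=0,\qquad 0\le z\le y .
\end{equation}
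So $A(I+\Phi)-I$ is upper, and therefore $A(I+\Phi)B\tr-I$ is upper. By symmetry, its transpose $B(I+\Phi\tr)A\tr-I$ is upper as well. Hence $A(I+\Phi)B\tr=I$, that is,
\begin{equation}\label{complete}
\sum_{k\ge1}u_k\otimes v_k=I .
\end{equation}

Define $F:\ell^2\to L^2(0,\pi)$ by $Fc=\sum_{k\le N}c_k\phi_k+\sum_{k>N}c_ke_k$, and define $F_*$ likewise with $\chi_k$. Then $(AF)(BF_*)\tr=I$, so $AF$ is onto. It is Fredholm of index zero, because $A$ is invertible and $F$ is a finite-rank perturbation of a unitary map. It is therefore invertible, and $(BF_*)\tr AF=I$. This says that $\langle u_k,v_l\rangle=\delta_{kl}$.

\subsection{The second boundary and the propagator}

Differentiating $\langle u_k,v_l\rangle=\delta_{kl}$ in time and using \eqref{fb}, we get
\[
v_l\,\partial_yu_k-u_k\,\partial_yv_l=0\qquad\text{at }y=\pi .
\]
As $l\to\infty$, formula \eqref{AB} gives $e^{-l^2t}v_l(\pi,t)=O(1)$ and $e^{-l^2t}\partial_yv_l(\pi,t)=\sqrt{2/\pi}\,(-1)^ll+O(1)$. Dividing by $le^{l^2t}$ and taking the limit yields $u_k(\pi,t)=0$. In the same way, $v_k(\pi,t)=0$.

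Let $U(t,s)$ be the evolution operator of the first equation in \eqref{fb} with Dirichlet conditions. We have shown that $U(t,s)u_k(s)=u_k(t)$. By \eqref{complete}, its kernel is $G=\sum_ku_k(y,t)v_k(y_0,s)$. The bounds on the terms follow directly from \eqref{AB}.

Let $Z_t=y_0+\sqrt2(W_t-W_s)$. By It\^o's formula and the equation for $h$,
\[
\frac{h(Z_t,t)}{h(y_0,s)}\exp\int_s^tV(Z_r,r)\,dr
\]
is the Girsanov density of $Y$ with respect to $Z$ up to the exit time. The Feynman--Kac formula then gives $P_a=h(y,t)G/h(y_0,s)$, which is \eqref{Pa}. The outward fluxes are $\partial_yP_a$ at $0$ and $-\partial_yP_a$ at $\pi$, and these are \eqref{fpt0} and \eqref{fptpi}.

\section{Proof of density}\label{appB}

Extend a continuous $\beta$ evenly in $t$, with period $2T$. Taking Fej\'er means in $t$ and smoothing in $y$ approximates it uniformly by trigonometric polynomials in $t$ with smooth coefficients. In view of \eqref{bij}, it suffices to prove the second part of result 2.

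Let $\beta$ be such a polynomial, with basic frequency $\omega>0$. Put
\begin{equation}\label{target}
h=\exp\Big(\Gamma(t)+\int_0^y\beta\,dz\Big),\qquad V=-\frac{h_t+h_{yy}}{h},\qquad Q=\int_0^yV\,dz .
\end{equation}
Explicitly, $V=-\Gamma'-\int_0^y\beta_t\,dz-\beta_y-\beta^2$. We choose the real trigonometric polynomial $\Gamma'$ so that $Q(\pi,t)=0$. Then $V$ is a real trigonometric polynomial in $t$, of degree $M$ say, and $h$ is entire in $t$.

In this appendix, symbols without a tilde refer to this target problem, and tildes mark the solvable approximation. The constants $C$ and $c$ do not depend on $k$, $m$ or $N$. Let $D_r$ be the set of complex $t$ at distance less than $r$ from $[0,T]$. Let $\mathcal A_r$ be the Banach algebra of functions $p=\sum_mp_me^{im\omega t}$ with finite norm $\|p\|_r=\sum_m|p_m|e^{|m|\omega r}$. This norm bounds $|p|$ on $|\mathrm{Im}\,t|\le r$.

\subsection{The Cauchy problem in the space variable}\label{side}

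\emph{Let $Q$ be any bounded continuous function on $[0,\pi]\times D_r$, holomorphic in $t$, with $Q(0,t)=0$ and $Q_y$ continuous. Let $p_0,p_1$ be bounded and holomorphic on $D_r$. For either sign, the problem}
\[
h_{yy}+Q_yh=\pm h_t,\qquad h(0,t)=p_0,\quad h_y(0,t)=p_1,
\]
\emph{has a unique solution with $h,h_y$ continuous and holomorphic in $t\in D_r$. For $r'<r$, the pair $(h,h_y)$ on $[0,\pi]\times D_{r'}$ is a Lipschitz function of $(Q,p_0,p_1)$ on bounded sets, all norms being supremum norms.}

To prove this, put $q=h_y+Qh$. The equation becomes
\[
\partial_y\binom hq=\begin{pmatrix}-Q&1\\-Q^2&Q\end{pmatrix}\binom hq\pm E\,\partial_t\binom hq,\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The $n$th term of the Picard series is a sum of $2^n$ iterated integrals, each over a simplex of volume at most $\pi^n/n!$. Since $E^2=0$, a nonzero integral contains $j\le(n+1)/2$ time derivatives. Cauchy's estimate on $j$ nested domains bounds their effect by $(j/(r-r'))^j$. The $n$th term is thus at most $C^nn^{n/2}/n!$, which is summable.

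Each term is linear in $(p_0,p_1)$ and polynomial of degree at most $2n$ in $Q$, so its Lipschitz constant obeys a bound of the same form. Applying the same estimate to the difference of two solutions, on a slightly smaller domain, gives uniqueness.

\subsection{The transformation operators}

Following \cite{colton}, we look for a kernel $K(y,z,t)$ on $0\le z\le y\le\pi$ with
\begin{equation}\label{goursat}
K_t=K_{yy}-K_{zz}+VK,\qquad K(y,0,t)=0,\qquad K(y,y,t)=-\tfrac12Q(y,t).
\end{equation}
In the variables $\xi=(y+z)/2$ and $\eta=(y-z)/2$, this is the integral equation
\[
K(\xi,\eta)=\frac{Q(\eta)-Q(\xi)}2+\int_\eta^\xi\!\!\int_0^\eta\big[\partial_t-V(\xi'+\eta')\big]K(\xi',\eta')\,d\eta'd\xi' .
\]
The $n$th term of its Picard series has degree at most $(n+1)M$ in $t$, so $\partial_t-V$ increases its norm by a factor of at most $C_r(n+1)$. By induction, its norm in $\mathcal A_r$ is at most $C_r^{n+1}(\xi\eta)^n/n!$. The series therefore converges in every $\mathcal A_r$. Since $\partial_t$ is bounded from $\mathcal A_{r+1}$ to $\mathcal A_r$, repeated differentiation of the integral equation shows that $K$ is smooth in $(y,z)$ with values in every $\mathcal A_r$.

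Let $A\phi=\phi+\int_0^yK\phi\,dz$. If $\phi(0,t)=0$, two integrations by parts and \eqref{goursat} give
\begin{equation}\label{inter}
(\partial_t-\partial_y^2-V)A\phi=A(\partial_t-\partial_y^2)\phi .
\end{equation}
Reversing time gives an operator $B$ that does the same for the backward equation. Its kernel has the same values at $z=0$ and $z=y$. Both operators are invertible. Their inverses are Volterra operators with smooth kernels that are periodic and entire in $t$.

\subsection{High modes}

\emph{For all large $k$ there are a real number $\nu_k=k+O(k^{-3})$ and a real solution $\phi_k$ of the forward heat equation such that $\phi_k(0,t)=0$ and $(A\phi_k)(\pi,t)=0$. The function $e^{\nu_k^2t}\phi_k$ is periodic and holomorphic in $|\mathrm{Im}\,t|<1$, and there}
\begin{equation}\label{high}
e^{\nu_k^2t}\phi_k=e_k+O(k^{-2})\quad\text{uniformly}.
\end{equation}

We work in $\mathcal A_1$. Put $S(\lambda)=\int_0^\pi K(\pi,z,\cdot)\sin\lambda z\,dz$. The function $K(\pi,z,t)$ vanishes at $z=0$, and also at $z=\pi$ because $Q(\pi,t)=0$. Three integrations by parts give
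\begin{equation}\label{S}
\|S(\lambda)\|\le C\big(|\lambda|^{-2}|\sin\pi\lambda|+|\lambda|^{-3}e^{\pi|\mathrm{Im}\,\lambda|}\big).
\end{equation}

For real $\nu$ with $|\nu-k|\le1/4$ and for $m\ne0$, let $\lambda_m=(\nu^2-im\omega)^{1/2}$ be the principal root. Then $|\lambda_m|\ge\nu$. The quantity $|\mathrm{Im}\,\lambda_m|$ increases with $|m|$ and is at least $c/k$. Hence
\[
|\sin\pi\lambda_m|\ge\sinh(\pi|\mathrm{Im}\,\lambda_m|)\ge ck^{-1}e^{\pi|\mathrm{Im}\,\lambda_m|},
\]
and consequently
\begin{equation}\label{two}
\frac{\|S(\lambda_m)\|}{|\sin\pi\lambda_m|}\le\frac C{k^2},\qquad
\max_{0\le y\le\pi}\left|\frac{\sin\lambda_my}{\sin\pi\lambda_m}\right|\le Ck .
\end{equation}

For $d\in\mathcal A_1$ with zero mean, the function
\[
\phi=\sqrt{\frac2\pi}\,e^{-\nu^2t}\Big[\sin\nu y+\sum_{m\ne0}d_me^{im\omega t}\frac{\sin\lambda_my}{\sin\pi\lambda_m}\Big]
\]
is a smooth solution of the heat equation for $|\mathrm{Im}\,t|<1$. The condition $(A\phi)(\pi,t)=0$ reads
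\begin{equation}\label{fix}
\sin\pi\nu+d+S(\nu)+\mathcal Sd=0,\qquad
\mathcal Sd=\sum_{m\ne0}d_me^{im\omega t}\frac{S(\lambda_m)}{\sin\pi\lambda_m}.
\end{equation}
By \eqref{two}, $\|\mathcal S\|\le Ck^{-2}$. For large $k$, the nonzero Fourier components of \eqref{fix} therefore determine a unique $d$ by contraction. It is real, depends continuously on $\nu$, and satisfies $\|d\|\le2\|S(\nu)\|$.

The mean of \eqref{fix} then reads $\sin\pi\nu=\delta(\nu)$. Here $\delta$ is real and continuous, and \eqref{S} gives $|\delta(\nu)|\le C(k^{-2}|\sin\pi\nu|+k^{-3})$. The intermediate value theorem on $[k-\frac14,k+\frac14]$ provides a root $\nu_k$. At this root $|\sin\pi\nu_k|=O(k^{-3})$, and so $\|d\|=O(k^{-3})$. The second bound in \eqref{two} now gives \eqref{high}.

\medskip
The same argument for $B$ gives backward solutions $\chi_k$ with exponents $\nu_k'$. The functions $u_k=A\phi_k$ and $v_k=B\chi_k$ solve \eqref{fb} with Dirichlet conditions, so $\langle u_k,v_l\rangle$ is constant in time. It also equals $e^{(\nu_l'^2-\nu_k^2)t}$ times a periodic function. It therefore vanishes for $k\ne l$.

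Integration by parts shows that $Ae_k$ and $Be_k$ both equal
\begin{equation}\label{Ae}
e_k+\sqrt{\frac2\pi}\,\frac{Q}{2k}\cos ky+O(k^{-2}).
\end{equation}
Since $\int_0^\pi Q\sin2ky\,dy=O(1/k)$, we obtain $\langle u_k,v_k\rangle=e^{(\nu_k'^2-\nu_k^2)t}[1+O(k^{-2})]$. This is a nonzero constant, so $\nu_k'=\nu_k$ and the constant is $1+O(k^{-2})$. We divide $\chi_k$ by it. For large $k$ and $l$ we then have
\begin{equation}\label{tail}
\langle u_k,v_l\rangle=\delta_{kl},\qquad
\big|\phi_k(y,t)\chi_k(z,t)-e_k(y)e_k(z)\big|\le Ck^{-2}\quad(|\mathrm{Im}\,t|<1).
\end{equation}

\subsection{Low modes}

Let $t$ be real. By \eqref{high} and \eqref{Ae}, both $e^{\nu_k^2t}u_k$ and $e^{-\nu_k^2t}v_k$ equal $e_k+O(1/k)$. The errors are square summable. Hence
\[
\Pi(t)=I-\sum_{k>n}u_k\otimes v_k
\]
converges strongly and differs from $\sum_{k\le n}e_k\otimes e_k$ by $O(n^{-1/2})$ in operator norm. It is a projection by \eqref{tail}. We fix $n$ so large that the difference has norm less than one. Then $\Pi(t)$ has rank $n$. The Dirichlet evolution operator satisfies $U(t,s)u_k(s)=u_k(t)$ and $U(t,s)\tr v_k(t)=v_k(s)$, so
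\begin{equation}\label{commute}
U(t,s)\Pi(s)=\Pi(t)U(t,s).
\end{equation}

For $u\in L^2$, the function $U(t,s)u$ is holomorphic in $\mathrm{Re}\,t>s$. To see this, take its Dyson series along the segment from $s$ to $t$. The Dirichlet heat semigroup is a holomorphic contraction in the right half-plane and $V$ is entire, so the series converges locally uniformly. The equation itself then gives smoothness in $y$. Analyticity also shows that $U(t,s)$ is injective: a solution that vanishes at one time vanishes at all later times, and hence identically.

Choose a real basis $u_1,\dots,u_n$ of the range of $\Pi(-1)$ and evolve it forwards. By \eqref{commute} and injectivity, it remains a basis of the range of $\Pi(t)$. Choose $v_1,\dots,v_n$ at time $T+1$ so that $\Pi(T+1)=\sum_{k\le n}u_k\otimes v_k$, and evolve them backwards with $U\tr$. Using \eqref{commute} and injectivity again, $\Pi(t)=\sum_{k\le n}u_k\otimes v_k$ for $-1<t<T+1$. Thus \eqref{complete} holds for the target problem.

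For $k\le n$ put $\phi_k=A^{-1}u_k$ and $\chi_k=B^{-1}v_k$. These functions vanish at $y=0$ and are holomorphic in $t\in D_1$. By \eqref{inter} they solve \eqref{heat}.

\subsection{Truncation}

By \eqref{tail}, the series
\[
\Phi(y,z,t)=\sum_{k\ge1}\big[\phi_k(y,t)\chi_k(z,t)-e_k(y)e_k(z)\big]
\]
converges uniformly on $[0,\pi]^2\times D_{1/2}$, and its tail beyond $N$ is $O(1/N)$. Equation \eqref{complete} gives $A(I+\Phi)B\tr=I$ for real $t$, and hence on $D_{1/2}$ by analytic continuation. This has two consequences.

First, $A(I+\Phi)-I=(B\tr)^{-1}-I$ is upper, so $K$ solves \eqref{GL}. Second, for fixed $y$, \eqref{GL} is an equation for $K(y,\cdot)$ whose operator is the restriction of $I+\Phi\tr=B^{-1}(A^{-1})\tr$ to $[0,y]$. The left factor is lower, so the restriction of the product is the product of the restrictions. Its inverse is therefore a product of two Volterra operators with bounded kernels. It is bounded on $C[0,y]$, uniformly in $y$ and in $t\in D_{1/2}$.

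Let $N\ge n$. By Runge's theorem, the fluxes $\partial_y\phi_k(0,t)$ and $\partial_y\chi_k(0,t)$ with $k\le N$ can be approximated on $D_{3/4}$ by real polynomials $p(t)$, as closely as we wish. The solutions of \eqref{heat} with Cauchy data $(0,p)$ are the odd polynomials
\[
\sum_j(\pm1)^jp^{(j)}(t)\frac{y^{2j+1}}{(2j+1)!}.
\]
Call them $\tilde\phi_k$ and $\tilde\chi_k$. By appendix \ref{side} with $Q=0$, they approximate $\phi_k$ and $\chi_k$ uniformly on $[0,\pi]\times D_{1/2}$. We can thus arrange that the kernel $\tilde\Phi$ built from them as in \eqref{Phi} satisfies $|\tilde\Phi-\Phi|\le C/N$.

For large $N$, a Neumann series shows that the restriction of $I+\tilde\Phi\tr$ to each $[0,y]$ is invertible with uniformly bounded inverse. Its Fredholm determinant is $\tilde\Delta(y,t)$, which is therefore nonzero. Subtracting the two versions of \eqref{GL} gives $|\tilde K-K|\le C/N$. Now $\tilde Q=2\partial_y\ln\tilde\Delta$ equals $-2\tilde K(y,y)$, vanishes at $y=0$ and has derivative $\tilde V$. Comparison with \eqref{goursat} yields
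\begin{equation}\label{Qclose}
|\tilde Q-Q|\le C/N\qquad\text{on }[0,\pi]\times D_{1/2}.
\end{equation}

It remains to construct $\tilde h$. Choose real polynomials $p_0,p_1$ within $1/N$ of $h(0,t)$ and $h_y(0,t)$ on $D_{1/2}$. With the vectors $\tilde f,\tilde g$ of the approximation, put $\zeta_0(t)=\int_0^t\tilde f_y(0,r)p_0(r)\,dr$. Let $w$ be the solution of $w_t=-w_{yy}$ with
\[
w(0,t)=p_0,\qquad w_y(0,t)=p_1+\zeta_0\tr\tilde g_y(0,t).
\]
These data are finite sums of terms $t^je^{\lambda t}$. So $w$ is a finite combination of $\lambda$-derivatives of $e^{\lambda t}\cos(\sqrt\lambda\,y)$ and $e^{\lambda t}\sin(\sqrt\lambda\,y)/\sqrt\lambda$, and it is an exponential polynomial.

Take $\zeta=\zeta_0+\int_0^y\tilde fw\,dz$, which satisfies the two equations required in \eqref{h}. The resulting function $\tilde h$ solves the backward equation with potential $\tilde V$, and its Cauchy data are $(p_0,p_1)$. By \eqref{Qclose} and appendix \ref{side},
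\begin{equation}\label{hclose}
|\tilde h-h|+|\tilde h_y-h_y|\le C/N\qquad\text{on }R .
\end{equation}
Since $h$ has a positive minimum on $R$, we have $\tilde h>0$ for large $N$. So $\tilde\beta=\tilde h_y/\tilde h$ is solvable of rank $N$, and $|\tilde\beta-\beta|\le C/N$. This proves result 2.

\section{Derivation for reflecting and open boundaries}\label{appC}

\subsection{Reflecting boundaries}

Let $m(y,t)$ be the distribution function of the reflected process started at $(y_0,s)$. Integrating its Fokker--Planck equation in $y$ and using the zero-flux condition gives
\[
m_t=m_{yy}+2\beta(y,T-t)m_y,\qquad m(0,t)=0,\quad m(\pi,t)=1,\quad m(y,s)=\mathbf 1_{y\ge y_0}.
\]
In the time $T-t$, this is the backward Kolmogorov problem for the process with drift $2\beta$, stopped at the boundaries. So $m(y,t)$ is the probability that this process, started from $y$ at time $T-t$, lies in $[y_0,\pi]$ at time $T-s$. That probability is the bracket in \eqref{Pr}. The map $\beta\mapsto-\beta(y,T-t)$ is a bijective isometry of $C(R)$, so density follows from result 2.

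\subsection{Open boundaries}

Pass to the normal form of the wider strip. The image $\Sigma'$ of $\Sigma$ is a compact set that avoids the displaced edges. Let $h_*=y$ if only the lower edge is displaced, and $h_*=\sin y$ if both are. Choose a smooth $\beta_1$, a trigonometric polynomial in $t$, that vanishes near the displaced edges and makes $h_*'/h_*+\beta_1$ as close to $\beta$ on $\Sigma'$ as desired.

In \eqref{target}, use instead $h=h_*\exp(\Gamma+\int_0^y\beta_1dz)$. The functions $h_*''/h_*$ and $\beta_1h_*'/h_*$ are smooth, so $V$ is again a trigonometric polynomial with smooth coefficients. Appendix \ref{appB} applies unchanged up to \eqref{Qclose}.

For one displaced edge, construct $\tilde h$ as before with $p_0=0$. Then $\tilde h(0,t)=0$ and \eqref{hclose} holds.

For two displaced edges, $h$ solves the backward Dirichlet problem and equals $e^{\lambda t}$ times a periodic function, for some real $\lambda$. Choose $n$ so large that $\nu_k^2>\lambda$ for all $k>n$. The constants $c_k=\langle u_k,h\rangle$ then vanish for $k>n$, and \eqref{complete} gives $h=\sum_{k\le n}c_kv_k$. Put $\tilde h=\sum_{k\le n}c_k\tilde v_k$. This has the form \eqref{h} with $w=\sum_{k\le n}c_k\tilde\chi_k$, and it vanishes on both edges by appendix \ref{appA}. Choose the polynomial fluxes within $1/N$ of the true ones. The Cauchy data of $\tilde h$ and $h$ then differ by $O(1/N)$, so \eqref{hclose} holds again.

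In both cases, integrating the bound on $\tilde h_y-h_y$ from the nearest displaced edge gives $|\tilde h-h|\le Ch_*/N$. For large $N$, therefore, $\tilde h$ has simple zeros on the displaced edges and is positive elsewhere. Moreover, $\tilde h_y/\tilde h\to h_y/h$ uniformly on $\Sigma'$.

At distance $r$ from a displaced edge, the inward drift is $2/r+O(1)$. Locally, $r/\sqrt2$ is thus a three-dimensional Bessel process with a bounded additional drift, and it never reaches zero. Finally, apply the Girsanov argument of appendix \ref{appA} on intervals that avoid the displaced edges, and let these intervals increase. This gives \eqref{Pa}, and the fluxes give \eqref{fpt0} and \eqref{fptpi}.

\end{document}
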